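\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the existence criterion for semi-wavefronts of the KPP-Fisher delayed equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hasik and Trofimchuk proved that the equation
$$u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-\tau,x)),\quad u\ge 0,\ x\in\R^m,$$
has a semi-wavefront $u=\phi(\nu\cdot x+ct)$ exactly when $c\ge2$, and that the profiles obey uniform two-sided bounds. We give a short proof of this theorem by applying Schauder's theorem to $\phi'/\phi$ instead of $\phi$. The invariant set then consists of all continuous functions lying between two constants. No upper or lower solutions are constructed, the critical speed needs no separate treatment, and the resulting bounds do not depend on $c$. The same estimates give a direct proof that $\phi(+\infty)=1$ when $\tau\le1$.
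\end{abstract}

\section{Introduction and main results}

We study traveling waves of the KPP-Fisher equation with delay $\tau\ge0$,
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-\tau,x)),\quad u\ge0,\ x\in\R^m.
\end{equation}
A function $u=\phi(\nu\cdot x+ct)$, with $|\nu|=1$ and $c\ge0$, solves (\ref{pde}) when its profile $\phi\ge0$ is a $C^2$ solution of
\begin{equation}\label{prof}
\phi''(t)-c\phi'(t)+\phi(t)(1-\phi(t-h))=0,\quad t\in\R,\quad h:=c\tau.
\end{equation}
Such a wave is called a \emph{semi-wavefront} if
$$\phi(-\infty)=0,\qquad 0<\liminf_{t\to+\infty}\phi(t)\le\limsup_{t\to+\infty}\phi(t)<\infty,$$
and a \emph{wavefront} if, in addition, $\phi(+\infty)=1$.

The first existence results for (\ref{pde}) dealt with monotone fronts. Wu and Zou \cite{WZ} obtained them for small delays by monotone iteration, and their exact range of existence was found in \cite{GT}. For larger delays the profiles oscillate, and compactness has to replace monotonicity. Ma \cite{Ma} showed how to use Schauder's theorem in problems of this kind. For the non-local KPP-Fisher equation, Berestycki {\it et al.} \cite{BNPR} used degree theory on finite intervals, prescribed a small value of the profile at the origin, and then let the intervals grow.

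The existence problem for (\ref{pde}) was settled by Hasik and Trofimchuk \cite{HT}. They truncate the nonlinearity, apply Schauder's theorem between an upper and a lower solution for $c>2$, and reach $c=2$ by a limit. The truncation is removed through a description of the oscillations of $\phi$, which in turn uses a uniqueness theorem for monotone fronts. Ducrot and Nadin \cite{DN} gave a different proof, which they describe as a phase plane analysis. (We have not had access to its text and do not compare details with it.) A shorter proof, valid for general kernels, is due to Hasik, Kopfov\'a, N\'ab\v{e}lkov\'a and Trofimchuk \cite{HKNT}; see also \cite{HKNT2}. This is the work closest to ours. It keeps the fixed point scheme of \cite{HT}, but obtains the upper bound from an estimate of $\phi'/\phi$, and persistence from a Harnack-type argument of \cite{BNPR}.

When the unknown is $\phi$, much of the effort goes into keeping the fixed point away from the zero solution. We take $w=\phi'/\phi$ as the unknown and recover the profile as $\phi(t)=\delta\exp\int_0^tw$. Then $\phi$ is automatically positive, and an invariant set is given by two constant bounds on $w$. The boundary conditions are not built into this set. They follow afterwards, for small $\delta$, because $\ln\phi-w/c$ increases at a definite rate wherever $\phi$ is small.

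Let $\mathfrak D_s$ be the set of those $(\tau,c)\in\R_+^2$ for which (\ref{pde}) has a semi-wavefront of speed $c$, and put
$$M:=e^{2\tau},\qquad \delta:=e^{-(3+2\tau)M}.$$

\begin{thm}[Existence criterion and uniform bounds]\label{T1}
$\mathfrak D_s=\{(\tau,c)\in\R^2_+: c\ge2\}$. Moreover, for each semi-wavefront profile $\phi$ there is $Q_0\in\R$ such that
\begin{equation}\label{bounds}
\phi(t)<1\ \text{ for } t<Q_0,\qquad \delta<\phi(t)\le M\ \text{ for } t\ge Q_0.
\end{equation}
\end{thm}

This contains the main result of \cite{HT}, Theorem 1 there, in full. The continuous bounds $\delta_\pm(\tau,c)$ in that statement can be taken as $\delta_-=\delta$ and $\delta_+=2M$. Our proof uses only the Arzel\`a--Ascoli and Schauder theorems and elementary calculus.

Several ingredients come from earlier work. Truncation and the Riccati equation for $\phi'/\phi$ appear in \cite{HT}, where the latter is used for estimates. The inequality $\phi'/\phi\le\lambda$ below, and the idea of deducing an upper bound for $\phi$ from it, are taken from \cite{HKNT}. The normalization $\phi(0)=\delta$ follows \cite{BNPR}. The two steps that we have not seen elsewhere are the fixed point problem for $w$ in Section \ref{S3} and the proof of Lemma \ref{low}.

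As a by-product, we recover the convergence theorem of \cite{HT} without studying the oscillations of $\phi$.

\begin{thm}[Existence of wavefronts]\label{T2}
If $\tau\le1$, then each semi-wavefront of (\ref{pde}) is a wavefront.
\end{thm}

This statement is known to hold up to $\tau=3/2$ \cite{HT2}, and the semi-wavefront of a given speed is known to be unique up to translation \cite{ST}. We neither use nor reprove these facts, or the remaining theorems of \cite{HT}.

Sections \ref{S2}--\ref{S4} prove Theorem \ref{T1}: they treat, in turn, the bounds, existence for $c\ge2$, and non-existence for $c<2$. Section \ref{S5} and the Appendix are needed only for Theorem \ref{T2}.

\section{{\it A priori} estimates}\label{S2}

Every semi-wavefront profile is positive. Indeed, a zero of $\phi\ge0$ would be a double zero, and (\ref{prof}), read as a linear ordinary differential equation with the given coefficient $1-\phi(t-h)$, would force $\phi\equiv0$.

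For a positive $\phi\in C^2(\R)$ and $w:=\phi'/\phi$, the equation $\phi''-c\phi'+\phi(1-q)=0$ is equivalent to
\begin{equation}\label{ric}
w'=(c-w)w+q-1.
\end{equation}
The choice $q(t)=\phi(t-h)$ gives (\ref{prof}).

In this section and the next, $c\ge2$, and $\lambda$ is the smaller root of $z^2-cz+1=0$. Since $\lambda=2/(c+\sqrt{c^2-4})$, we have
$$\lambda(c-\lambda)=1,\qquad 0<\lambda\le 2/c\le1,\qquad \lambda h\le2\tau.$$
In Lemmas \ref{up} and \ref{low}, $\phi$ is any positive $C^2$ function on $\R$ such that $w=\phi'/\phi$ satisfies (\ref{ric}) with either
$$q(t)=\phi(t-h)\qquad\text{or}\qquad q(t)=\min\{\phi(t-h),M\}.$$

\begin{lem}\label{up}
If $w\le\lambda$ on $\R$ and $\phi(-\infty)=0$, then $\phi\le M$ on $\R$.
\end{lem}

\begin{proof}
Otherwise there is $s$ with $\phi(s)>M$ and $w(s)>0$. Let $[s,b)$ be the maximal interval on which $w>0$. On it $\phi(t)>M$, so $\phi(t-h)\ge e^{-\lambda h}\phi(t)>1$ and $q\ge1$. By (\ref{ric}), $w'\ge(c-\lambda)w\ge w$, and therefore $w(t)\ge w(s)e^{t-s}$ on $[s,b)$. Hence $b=+\infty$ and $w(+\infty)=+\infty$, contrary to $w\le\lambda$.
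\end{proof}

\begin{lem}\label{low}
If $|w|\le\lambda M$ on $\R$ and $\phi(s)\le\delta$ for some $s$, then $\phi(-\infty)=0$, and there is $Q_0$ such that $\phi<1$ on $(-\infty,Q_0)$ and $\phi>\delta$ on $[Q_0,+\infty)$.
\end{lem}

\begin{proof}
Put $V:=\ln\phi-w/c$ and $V_0:=\ln\delta+M=-(2+2\tau)M$. By the bound on $w$ and by (\ref{ric}),
$$|V-\ln\phi|<M,\qquad cV'=1-q+w^2.$$
At each point $t$ where $V(t)\le V_0$, we have
$$\ln q(t)\le\ln\phi(t-h)\le\ln\phi(t)+\lambda Mh<V_0+M+2\tau M=-M\le-1,$$
and so $V'(t)>1/(2c)$. Since $V(s)<V_0$, it follows that $V$ crosses the level $V_0$ exactly once, upwards, at some point $Q_0$, and that $V(-\infty)=-\infty$. Thus $\phi(-\infty)=0$. Finally, $\ln\phi<V_0+M<0$ on $(-\infty,Q_0)$, and $\ln\phi>V_0-M=\ln\delta$ on $[Q_0,+\infty)$.
\end{proof}

\begin{cor}\label{all}
Each semi-wavefront profile with $c\ge2$ satisfies $-\lambda M\le w\le\lambda$ and (\ref{bounds}).
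\end{cor}

\begin{proof}
Here $q(t)=\phi(t-h)$. Wherever $w=\lambda$, equation (\ref{ric}) gives $w'=q>0$. So if $w$ exceeded $\lambda$ at some point, it would do so at all later points, and $\phi$ would be unbounded. Hence $w\le\lambda$, and Lemma \ref{up} gives $\phi\le M$.

Wherever $w<-\lambda M$, we have $cw+q-1<0$, because $c\lambda>1$ and $q\le M$. Thus $w'<-w^2$ there, and a solution entering this region would reach $-\infty$ in finite time. Hence $w\ge-\lambda M$. Now Lemma \ref{low} applies and completes (\ref{bounds}).
\end{proof}

\section{Existence of semi-wavefronts for $c\ge2$}\label{S3}

We use Schauder's theorem in the following form: if $K$ is a non-empty closed convex subset of a Banach space, then every continuous map $K\to K$ with relatively compact image has a fixed point. Take
$$K:=\{w\in C(\R): -\lambda M\le w\le\lambda\}$$
in the space of continuous functions with finite norm $\sup_t e^{-|t|}|w(t)|$. On $K$, convergence in this norm is the same as locally uniform convergence. For $w\in K$, define
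$$\phi_w(t):=\delta\exp\int_0^tw(s)\,ds,\qquad q_w(t):=\min\{\phi_w(t-h),M\},$$
\begin{equation}\label{T}
(Tw)(t):=\int_t^{+\infty}e^{c(t-s)}\,\frac{\phi_w(s)}{\phi_w(t)}\,(1-q_w(s))\,ds.
\end{equation}

\begin{lem}\label{fix}
The operator $T$ has a fixed point $w\in K$, and this $w$ satisfies (\ref{ric}) with $q=q_w$.
\end{lem}

\begin{proof}
Let $w\in K$. Since $w\le\lambda$, for $s\ge t$ we have
\begin{equation}\label{ker}
0<e^{c(t-s)}\frac{\phi_w(s)}{\phi_w(t)}\le e^{(c-\lambda)(t-s)},\qquad\text{and}\qquad \int_t^{+\infty}e^{(c-\lambda)(t-s)}ds=\lambda.
\end{equation}
As $-M\le1-q_w\le1$, this gives $-\lambda M\le Tw\le\lambda$. Differentiating (\ref{T}), we get
\begin{equation}\label{dT}
(Tw)'=(c-w)\,Tw+q_w-1.
\end{equation}
So $T(K)\subset K$, and the functions in $T(K)$ have a common Lipschitz constant. By the Arzel\`a--Ascoli theorem, $T(K)$ is relatively compact. If $w_n\to w$ in $K$, then $Tw_n\to Tw$ pointwise by (\ref{ker}) and dominated convergence, and hence locally uniformly by equicontinuity. Schauder's theorem now yields $w=Tw$, and (\ref{dT}) becomes (\ref{ric}).
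\end{proof}

Let $w$ be this fixed point and let $\phi=\phi_w$. Since $\phi(0)=\delta$, Lemma \ref{low} shows that $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)\ge\delta$. Lemma \ref{up} then gives $\phi\le M$, so that $q_w(t)=\phi(t-h)$ for all $t$. Therefore $\phi$ solves (\ref{prof}) and is the profile of a semi-wavefront.

\section{Admissible speeds}\label{S4}

It remains to exclude $0\le c<2$, which is done by the classical argument of Sturm. Let $\phi$ be a semi-wavefront profile with such a speed, and put $\kappa:=1-c/2>0$. Then $w^2-cw+1\ge\kappa(1+w^2)$. Since $\phi(t-h)\le\kappa/2$ on some half-line $(-\infty,t_0]$, equation (\ref{ric}) gives
$$(\arctan w)'(t)\le-\kappa/2,\qquad t\le t_0.$$
This is impossible, as $\arctan w$ is bounded. Together with Corollary \ref{all} and Section \ref{S3}, this proves Theorem \ref{T1}. \hfill$\square$

\section{Convergence of semi-wavefronts}\label{S5}

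We now prove Theorem \ref{T2}. As in \cite{HT,HKNT}, the plan is to bound the upper and lower limits of the profile in terms of each other. Put $P(z):=z^2-cz+1$, so that (\ref{ric}) reads $w'(t)=\phi(t-h)-P(w(t))$.

The next lemma replaces the Schwarzian derivative argument of \cite{HT}. Comparison with a M\"obius function is a known device in this setting; see \cite{LPRTT} and \cite[Section 2]{HT2}.

\begin{lem}\label{mob}
Let $c\ge2$ and $\theta:=c/2-1/c$. On $(-\lambda,+\infty)$ we have $1+\theta z>0$, and the function
$$F(z):=\ln P(-z)-\frac{cz}{1+\theta z}$$
is strictly increasing there, with $F(0)=0$.
\end{lem}

Let $\phi$ be a semi-wavefront profile with $\tau\le1$. Then $c\ge2$ and $h\le c$. With all limits taken as $t\to+\infty$, set
$$l:=\liminf\phi,\quad L:=\limsup\phi,\quad A:=\limsup w,\quad B:=-\liminf w.$$
By Corollary \ref{all}, these numbers are finite, $l>0$ and $A\le\lambda$. Also $A,B\ge0$, because $\ln\phi$ is bounded on $\R_+$.

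The functions $\phi,\phi',w,w'$ are bounded on $\R$. So every sequence $t_n\to+\infty$ has a subsequence along which $(\phi,w)(\cdot+t_n)$ converges locally uniformly to a pair $(\psi,v)$. Passing to the limit in the integrated equations, we find that
$$\psi'=v\psi,\qquad v'(t)=\psi(t-h)-P(v(t)),\qquad l\le\psi\le L,\qquad -B\le v\le A.$$

Choose $t_n$ so that $\psi(0)=L$. Then $v(0)=0$ and $v'(0)=\psi''(0)/L\le0$. Hence $\psi(-h)\le1$ and $L\le e^{hA}\psi(-h)\le e^{cA}$. In the same way, the choice $\psi(0)=l$ gives $l\ge e^{-cB}$. Next choose $t_n$ so that $v(0)=A$. Then $v'(0)=0$, and so $P(A)=\psi(-h)\ge l$. In the same way, $P(-B)\le L$. Altogether,
\begin{equation}\label{four}
e^{-cB}\le l\le P(A),\qquad P(-B)\le L\le e^{cA}.
\end{equation}
In particular $P(A)>0$, so $A<\lambda$. Lemma \ref{mob} gives $F(-A)\le0\le F(B)$, and then (\ref{four}) yields
$$\frac{A}{1-\theta A}\le B,\qquad \frac{B}{1+\theta B}\le A,$$
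where the second inequality is strict if $B>0$. The first inequality says that $B-A\ge\theta AB$, and the second that $B-A\le\theta AB$. Hence $B=0$, and then $A=0$. By (\ref{four}), $l=L=1$. \hfill$\square$

\section*{Appendix: Proof of Lemma \ref{mob}}

We have $\theta>0$ and $\theta\lambda<c\lambda/2\le1$. So, for $z>-\lambda$, both $1+\theta z$ and $P(-z)=(z+\lambda)(z+1/\lambda)$ are positive. Using $2c\theta=c^2-2$, we compute
$$F'(z)=\frac{(c+2z)(1+\theta z)^2-c(1+cz+z^2)}{P(-z)(1+\theta z)^2}
=\frac{z^2\left[4\theta-c+\theta^2(c+2z)\right]}{P(-z)(1+\theta z)^2}.$$
Here $4\theta-c=c-4/c\ge0$ and $c+2z>c-2\lambda\ge0$. Thus $F'(z)>0$ for $z\ne0$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, Nonlinearity 22 (2009) 2813--2844.

\bibitem{DN} A. Ducrot, G. Nadin, Asymptotic behaviour of travelling waves for the delayed Fisher-KPP equation, J. Differential Equations 256 (2014) 3115--3140.

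\bibitem{GT} A. Gomez, S. Trofimchuk, Monotone traveling wavefronts of the KPP-Fisher delayed equation, J. Differential Equations 250 (2011); arXiv:1001.3499.

\bibitem{HKNT} K. Hasik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a, S. Trofimchuk, Traveling waves in the nonlocal KPP-Fisher equation: different roles of the right and the left interactions, J. Differential Equations 260 (2016); arXiv:1504.06902.

\bibitem{HKNT2} K. Hasik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a, S. Trofimchuk, On the geometric diversity of wavefronts for the scalar Kolmogorov ecological equation, J. Nonlinear Sci. 30 (2020); arXiv:1903.10339.

\bibitem{HT} K. Hasik, S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1206.0484.

\bibitem{HT2} K. Hasik, S. Trofimchuk, An extension of Wright's 3/2-theorem for the KPP-Fisher delayed equation, Proc. Amer. Math. Soc. 143 (2015); arXiv:1302.1132.

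\bibitem{LPRTT} E. Liz, M. Pinto, G. Robledo, S. Trofimchuk, V. Tkachenko, Wright type delay differential equations with negative Schwarzian, Discrete Contin. Dyn. Syst. 9 (2003) 309--321.

\bibitem{Ma} S. Ma, Traveling wavefronts for delayed reaction-diffusion systems via a fixed point theorem, J. Differential Equations 171 (2001) 294--314.

\bibitem{ST} A. Solar, S. Trofimchuk, A simple approach to the wave uniqueness problem, J. Differential Equations 266 (2019); arXiv:1808.04857.

\bibitem{WZ} J. Wu, X. Zou, Traveling wave fronts of reaction-diffusion systems with delay, J. Dynam. Differential Equations 13 (2001) 651--687.

\end{thebibliography}
\end{document}
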